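\documentclass[twocolumn,aps,prb]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{result}{Result}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}{\mathrm{pair}}

\begin{document}

\title{Threshold, size and lifetime of measurement-enhanced localization in disordered interacting chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of up to ten sites have suggested that measuring the local density of a disordered interacting chain can temporarily strengthen its localization. We prove that such an enhancement exists for chains of any length, and determine when it occurs if the disorder $W$ is much larger than the hopping $J$. Uniform measurements at rate $\gamma$ raise the imbalance above an explicit threshold, which approaches $4JWt/\pi$ in the prethermal regime. Below the threshold they lower it at any fixed $Jt$, however small $\gamma$ is. Measuring only the resonant bonds avoids this obstruction. It restores an arbitrarily large fraction of the lost imbalance with a vanishing number of measurements per site. The proofs rest on a nonperturbative bound that reduces the many-body dynamics to independent pairs of sites, with an error that does not depend on the system size, the interaction or the measurement rates.
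\end{abstract}

\maketitle

\section{Introduction}

Quantum simulators detect many-body localization (MBL) by preparing a density pattern and recording how much of it survives~\cite{schreiber}. These devices are never isolated. Light scattering, for example, reveals the occupation of each site to the environment~\cite{luschen}, and the resulting dephasing eventually erases the pattern~\cite{fischer,levi,medvedyeva}. Frequent observation can also arrest motion, through the quantum Zeno effect~\cite{misra}. To interpret an experiment of finite duration one needs to know which tendency wins.

Patrick, Yang and Liu~\cite{patrick} reported a prethermal regime in which weak density measurements increase the imbalance of an interacting chain. Their evidence is numerical, for $N\leq10$ sites. They support it with a Lieb-Robinson argument and attribute it to a field-theoretic similarity between measurements and disorder~\cite{yang}. Their analysis does not establish the effect for large $N$ or give a formula for its size.

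Other work covers parts of the problem. The crossover between Zeno and anti-Zeno behavior is well understood for few-level systems~\cite{gurvitz,kofman,fujii}, and Zeno localization has been studied for free fermions in a quasiperiodic potential~\cite{singha}. Perturbative rate equations describe dephased chains once coherences have decayed~\cite{fischer,medvedyeva}. For the noninteracting chain, Ghosh and \v{Z}nidari\v{c} obtained the decay of the imbalance from a three-site approximation~\cite{ghosh}. For closed chains, models of independent resonant clusters reproduce simulations well~\cite{benini,haldar}. These rate and cluster approximations come without error bounds. Rigorous MBL results concern closed chains, and for the XXZ model they require a restriction to low energies~\cite{elgart} or an assumption on level statistics~\cite{imbrie,borgnia}.

In this work we compare the measured and closed chains with error bounds that are uniform in $N$. We do not assume that an MBL phase exists, and we use no numerical input.

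\subsection{Outline of results}

We study the master equation ($\hbar=1$)
\begin{equation}\label{eq:lme}
\partial_t\rho=-i[H,\rho]+\sum_j\gamma_j\Big(n_j\rho n_j-\tfrac12\{n_j,\rho\}\Big)
\end{equation}
for a chain with hopping $J$ and disorder $W$. Uniform measurement means $\gamma_j=\gamma$. For $W\gg J$ we find three regimes.

In the first, a uniform rate lies below an explicit threshold $\gamma_c(t)$. At any fixed $Jt$ the measurements then strictly reduce the imbalance. The weak-measurement enhancement proposed in Ref.~\cite{patrick} therefore does not extend to strong disorder at these times.

In the second, $\gamma>\gamma_c(t)$ and localization is enhanced. For $Jt\gg1$ the measurements restore a fraction $1-t/t_*$ of the imbalance lost by the closed chain, where
\begin{equation}\label{eq:tstar}
t_*=\frac{\pi\gamma}{4JW}.
\end{equation}
We prove that this lifetime is sharp for $Jt$ up to any power of $W/J$ below $1/2$. After averaging over time and initial states, it remains a lower bound however large $t_*$ is.

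In the third, only the sites on resonant bonds are measured. These form a fraction $O(J/W)$ of the chain, and the required rate does not grow with $W$. Almost all of the lost imbalance can then be restored while the mean number of measurements per site tends to zero.

\section{Interpreting the threshold from the relation between disorder and measurements}\label{sec:interp}

A random potential and a projective measurement are related by an exact identity. Let $q$ project onto the states in which a given site has changed its occupation. During a short time $\delta$, a potential $uq$ acts as $(1-q)+zq$ with $z=e^{-iu\delta}$. After many steps the many-body state is a polynomial in $z$, so its average over the unit circle is its value at $z=0$. At $z=0$ every step contains the projector $1-q$. Averaging the state over a very broad static potential is thus the same as repeatedly finding the site unchanged. Appendix~\ref{app:pair} turns this identity into our main bound.

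The two effects do not add, as the following heuristic picture shows. Disorder freezes all bonds except a fraction of order $J/W$ that are resonant, so the closed chain loses an imbalance of order $J/W$. Measurements broaden the levels by $\gamma$. This slows the resonant bonds but opens bonds that were frozen. When $\gamma\gg W$ all bonds are open and the loss is of order $J^2t/\gamma$. The two losses match at $\gamma\sim JWt$. The same picture suggests leaving the frozen bonds unmeasured.

\section{Model Setup}

\subsection{Hamiltonian}

We take an open chain of $N\geq2$ sites,
\begin{align}
H={}&\sum_{j=1}^{N-1}\big[-J(c_j^\dagger c_{j+1}+\mathrm{H.c.})+Vn_jn_{j+1}\big]\nonumber\\
&+\sum_{j=1}^Nw_jn_j ,
\end{align}
with $J>0$ and independent $w_j$ uniform on $[-W,W]$. For $J=1$ this is the model of Ref.~\cite{patrick}. The initial state has definite occupations $n_j^0\in\{0,1\}$, chosen independently of the disorder. A bond is \emph{active} if its two initial occupations differ. We write $\kappa N$ for the number of active bonds, so the N\'eel state has $\kappa=1-1/N$. We use the variables
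\begin{equation}
\eps=\frac JW,\quad x=2Jt,\quad \nu=\frac{\gamma}{2J},\quad g=\frac{\gamma}{W}=2\nu\eps .
\end{equation}

\subsection{Diagnostic tools}

Let $q_j$ project onto $n_j\neq n_j^0$, and let $\E$ denote the disorder average. We define the imbalance $\I$ and the loss $\ell$ by
\begin{equation}
\ell=1-\I=\frac1N\sum_j\ell_j,\qquad \ell_j=2\,\E\,\mathrm{Tr}[q_j\rho(t)] .
\end{equation}
At half filling $\I$ is the generalized imbalance used in Ref.~\cite{patrick}. Writing $\ell_\gamma$ for the loss at uniform rate $\gamma$, the enhancement is $\Delta\I=\ell_0-\ell_\gamma$.

Fix $x_0>0$, $v\geq0$ and $0<\alpha<1/2$. By the \emph{prethermal window} we mean
\begin{equation}\label{eq:window}
x_0\leq x\leq\eps^{-\alpha},\qquad |V|\leq vJ .
\end{equation}
The symbols $o(\cdot)$ and $O(\cdot)$ refer to $\eps\to0$ unless stated otherwise. They are uniform over this window and over $N$, $\gamma$ and the initial state. In particular, $N\to\infty$ may be taken first.

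\section{Analytical Results}

\subsection{Imbalance}

The loss is governed by two functions. The first is defined by its Laplace transform,
\begin{equation}\label{eq:G}
\int_0^\infty e^{-sx}G_\nu(x)\,dx=\frac1{s^2}\Big[1+\frac1{s(s+\nu)}\Big]^{-1/2}.
\end{equation}
The second is
\begin{equation}\label{eq:R}
R(g)=\frac2\pi\arctan\frac2g-\frac{g}{2\pi}\ln\Big(1+\frac4{g^2}\Big).
\end{equation}
Since $R'(g)=-\ln(1+4/g^2)/2\pi$, it decreases strictly from $R(0)=1$. At large $g$ it behaves as $2/(\pi g)$.

\begin{result}\label{res:scaling}
In the prethermal window, for all $\gamma\geq0$,
\begin{equation}\label{eq:scaling}
\ell_\gamma(t)=2\pi\eps\big[\kappa\,G_\nu(x)R(g)\,(1+o(1))+o(1)\big].
\end{equation}
For every $x>0$ and $\nu\geq0$ one has $\partial_\nu G_\nu(x)>0$, and $G_\nu(x)\to x$ as $\nu\to\infty$.
\end{result}

The proof is in Appendix~\ref{app:scaling}. For the closed chain $G_0(x)=\int_0^x\mathcal J_0(y)\,dy$, where $\mathcal J_0$ is the Bessel function. This integral is smaller than $x$ and tends to $1$, so the imbalance settles on the plateau $1-2\pi\kappa J/W$. It is also positive, because the areas of successive arches of $\mathcal J_0$ decrease~\cite{cooke}.

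For fixed $\nu>0$ and large $x$, the branch point of Eq.~\eqref{eq:G} at $s=0$ gives $G_\nu\simeq2\sqrt{\gamma t/\pi}$. After converting units, this reproduces the square-root law found for $V=0$ in Ref.~\cite{ghosh}, including its prefactor.

\subsubsection{Prethermal enhancement}

The factor $G_\nu$ increases the loss on the scale $\gamma\sim J$, while $R$ reduces it only on the scale $\gamma\sim W$. Define $\gamma_c(t)=Wg_c(x)$, where $g_c$ is the unique solution of
\begin{equation}\label{eq:threshold}
R(g_c)=\frac1x\int_0^x\mathcal J_0(y)\,dy .
\end{equation}

\begin{result}\label{res:threshold}
Fix $\eta\in(0,1)$, $\kappa_0>0$ and $x_1>x_0$. There are $c,\eps_0>0$, independent of $N$, such that the following hold in the prethermal window when $\eps\leq\eps_0$ and $\kappa\geq\kappa_0$.

(i) If $\gamma\geq(1+\eta)\gamma_c$, then $\Delta\I\geq c\,\eps$.

(ii) If $\gamma\leq(1-\eta)\gamma_c$, then $\Delta\I\leq o(\eps)$.

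(iii) If $0<\gamma\leq(1-\eta)\gamma_c$ and $x\leq x_1$, then $\Delta\I<0$.
\end{result}

The proof is in Appendix~\ref{app:threshold}. Part (iii) has no lower cutoff on $\gamma$, so it also excludes a small enhancement hidden in the error terms of Eq.~\eqref{eq:scaling}.

For large $x$, Eq.~\eqref{eq:threshold} gives $\gamma_c\simeq4JWt/\pi$. If $x\to\infty$ within the window and $t/t_*$ stays bounded, Eq.~\eqref{eq:scaling} becomes
\begin{equation}\label{eq:size}
\Delta\I=\frac{2\pi J}{W}\Big[\kappa\Big(1-\frac t{t_*}\Big)+o(1)\Big].
\end{equation}
The initial state sets the size of the effect through $\kappa$. At leading order, the threshold depends on neither the initial state nor $V$.

\subsection{Selective measurements}

Choose a target time $t_0$ and a number $K\geq1$, and set $X=2Jt_0$. Call the bond $(j,j+1)$ \emph{resonant} if
\begin{equation}\label{eq:resonant}
|w_j-w_{j+1}+mV|\leq2KJ
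\end{equation}
for some $m\in\{0,\pm1\}$. Measure every site that belongs to a resonant bond at the rate $\gamma_*=4K^2J^2t_0$, and leave the other sites unmeasured. This rule uses the potentials, which are known in a programmable device. It does not use the initial state or the measurement outcomes. Site-dependent dephasing has been optimized before for the opposite purpose of speeding up transport~\cite{lawrence}.

\begin{result}\label{res:selective}
For all $N$, $V$, $W$, all initial occupations and all $t\leq t_0$, the loss under this protocol obeys
\begin{equation}\label{eq:selective}
\sqrt{\ell_{\rm sel}(t)}\leq\sqrt{20\kappa\eps/K}+64KX\eps .
\end{equation}
Each site is measured with probability at most $12K\eps$, and $\E[\gamma_j]\,t_0\leq12K^3X^2\eps$.
\end{result}

The proof is in Appendix~\ref{app:selective}. Take $K$ fixed, $\kappa\geq\kappa_0$ and $X\leq\eps^{-\alpha}$. Comparison with Result~\ref{res:scaling} gives, for $t\leq t_0$ in the prethermal window,
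\begin{equation}
\frac{\ell_{\rm sel}(t)}{\ell_0(t)}\leq\frac{10}{\pi K\,G_0(x)}+o(1),\qquad \E[\gamma_j]\,t_0=o(1).
\end{equation}
The loss can thus be reduced by any prescribed factor, although the average measurement rate tends to zero.

\section{Bound Analysis}

\subsection{Pair bound and the prethermal regime}

All of the results above follow from one estimate. Consider an isolated active bond with detuning $2JD$ and dephasing rate $2J\nu$. Its population difference $z$ and its coherence $\xi$ obey the Bloch equations
\begin{equation}\label{eq:bloch}
\partial_xz=-\mathrm{Re}\,\xi,\qquad \partial_x\xi=z-(\nu+iD)\xi ,
\end{equation}
with $z(0)=1$ and $\xi(0)=0$. Set $\lambda(D,\nu,x)=1-z(x)$. If the neighbors of the bond $(j,j+1)$ keep their initial occupations, its parameters are
\begin{align}
2JD_j&=w_j-w_{j+1}+V(n^0_{j-1}-n^0_{j+2}),\nonumber\\
2J\nu_j&=(\gamma_j+\gamma_{j+1})/2 ,
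\end{align}
with $n^0=0$ outside the chain. The pair approximation to the loss is
\begin{equation}\label{eq:pairloss}
\ell^{\pr}=\frac2N\sum_{j\ \mathrm{active}}\E\,\lambda(D_j,\nu_j,x).
\end{equation}

\begin{result}\label{res:pair}
Let $\theta=2\pi J^2t/W$. For all $N$, $V$, $W$, $t$, all initial occupations and all rates $\gamma_j\geq0$ that do not depend on the disorder,
\begin{equation}\label{eq:pairbound}
\ell\leq2\theta,\qquad \big|\sqrt{\ell}-\sqrt{\ell^{\pr}}\big|\leq3\sqrt2\,\theta .
\end{equation}
\end{result}

The proof is in Appendix~\ref{app:pair}. The constant in the first inequality is optimal. By Result~\ref{res:scaling}, a long N\'eel chain attains it asymptotically at fixed $Jt$ when $J\ll\gamma\ll W$. In the second inequality, the error is of order $\eps x$, whereas $\sqrt{\ell_0}$ is of order $\sqrt\eps$. This is the origin of the condition $\alpha<1/2$.

\subsection{Bounds outside the prethermal window}

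Later times and weaker disorder can be reached after averaging. Let $\overline{\Delta\I}(T)$ be the enhancement averaged over all $2^N$ initial occupations, and over time with the weight $e^{-t/T}/T$.

\begin{result}\label{res:long}
(i) For each $\eta\in(0,1)$ and $v$ there are $\eps_0,\tau_0>0$ such that, if $\eps\leq\eps_0$ and $|V|\leq vJ$,
\begin{equation}\label{eq:long}
\overline{\Delta\I}(T)\geq\frac{N-1}{N}\,\frac{\pi J}{W}\Big(1-\eta-\frac T{t_*}\Big)
\end{equation}
for all $N$, all $\gamma>0$ and all $T\geq\tau_0/J$.

(ii) For arbitrary $N$, $V$, $W$ and $T>0$, one has $\overline{\Delta\I}(T)>0$ whenever
\begin{equation}\label{eq:anyW}
\gamma>\big(\tfrac23W^2+\tfrac12V^2+16J^2\big)T ,
\end{equation}
with a positive lower bound independent of $N$.
\end{result}

The proof is in Appendix~\ref{app:long}. Part (i) places no upper limit on $T$. This is possible because the averaged loss of the closed chain never decreases with $T$, whether or not the chain thermalizes. Part (ii) includes the parameters $J=1$, $V=2$, $W=5$ of Ref.~\cite{patrick}, where $\gamma\geq35T$ suffices.

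\section{Discussion}

Measurement-enhanced localization survives the thermodynamic limit. At strong disorder its threshold, size and lifetime are given by Eqs.~\eqref{eq:threshold}, \eqref{eq:size} and \eqref{eq:tstar}. Uniform measurements must be at least comparable to the disorder to help at times of order $1/J$. Measurements placed on the resonances help even when their average rate is arbitrarily small.

The sharp statements are asymptotic. The error in Eq.~\eqref{eq:pairbound} is small compared with $\sqrt{\ell_0}$ only when $W/J$ is well above $10^2(Jt)^2$, so we have not determined the sign of $\Delta\I$ for weak measurements at $W=5J$. Its size there is restricted, however. In the unraveling of Appendix~\ref{app:pair} the bath does nothing with probability $e^{-N\gamma t/4}$, so $\ell_\gamma\geq e^{-N\gamma t/4}\ell_0$. At the point $N=10$, $\gamma=2.5\times10^{-3}$, $t=4.64$ examined in Ref.~\cite{patrick}, measurements can restore at most $2.9\%$ of the unsmoothed loss. In Results~\ref{res:threshold} and~\ref{res:selective} the restored fraction can approach one.

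It remains open whether $t_*$ is also an upper bound on the lifetime beyond the prethermal window, and whether the entanglement obeys a similar pair bound. The selective protocol needs only random phase flips on a few known sites, so it could be tested on programmable simulators.

\appendix

\section{Proof of the pair bound}\label{app:pair}

Averaging over one potential by analyticity is familiar from single-particle localization~\cite{lloyd,simon}, and the equivalence of strong fields and repeated projections is discussed in Ref.~\cite{facchi}. We combine these ideas with a second-difference decomposition of the kind used in Ref.~\cite{efron}.

\subsection{Frozen sites}

With $Z_j=2n_j-1$, the dissipator in Eq.~\eqref{eq:lme} equals $\sum_j(\gamma_j/4)(Z_j\rho Z_j-\rho)$. The dynamics is therefore an average of unitary evolutions interrupted by kicks $Z_j$ at Poisson times of rate $\gamma_j/4$. We first fix a finite record of kicks. Up to a constant, which we drop, $w_jn_j=u_jq_j$ with $u_j=\pm w_j$.

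For a set $S$ of sites, let $\psi^S$ be the state at time $t$ when all hopping terms that touch $S$ are deleted. Sites outside the chain are ignored, and $\psi=\psi^\emptyset$. We have $q_j\psi^S=0$ if $j\in S$ or if $S$ contains all neighbors of $j$. Define
\begin{equation}
\Xi^S_{jk}=\psi^S-\psi^{S\cup\{j\}}-\psi^{S\cup\{k\}}+\psi^{S\cup\{j,k\}} .
\end{equation}
We claim that for $|j-k|\geq2$, and any values of the other potentials,
\begin{align}
\int_{\mathbb R}\|\psi^S-\psi^{S\cup\{j\}}\|^2\,du_j&\leq4\pi J^2t,\label{eq:one}\\
\int_{\mathbb R^2}\|\Xi^S_{jk}\|^2\,du_j\,du_k&\leq(4\pi J^2t)^2.\label{eq:two}
\end{align}

Divide $[0,t]$ into $M$ steps of length $\delta$. Let $U_m$ be the propagator of step $m$, including its kicks, with $S$ frozen and $u_j=u_k=0$. The hopping that touches site $j$ couples $c_j$ to a single normalized mode with amplitude at most $\sqrt2J$. All other terms, and all kicks, commute with $q_j$. Moreover, no single hop changes both $n_j$ and $n_k$. With $p_j=1-q_j$ and $\beta=2J^2\delta^2$, it follows that
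\begin{equation}\label{eq:leak}
\|q_jU_mp_j\|^2\leq\beta,\quad \|q_jq_kU_mp_jp_k\|=O(\delta^2),
\end{equation}
and likewise for $k$. In this subsection $O(\cdot)$ refers to $\delta\to0$ with all else fixed.

Starting from the initial state $\phi_0$, define vector-valued polynomials
\begin{equation}
\phi_m(z,y)=(p_j+zq_j)(p_k+yq_k)\,U_m\,\phi_{m-1}(z,y).
\end{equation}
Let the squared norm of a polynomial be the sum of the squared norms of its coefficients. Each step is an isometry. Indeed, $U_m$ acts unitarily on each coefficient, and the prefactor maps distinct products of a monomial and an occupation state to distinct such products.

Split $\phi=\phi^{00}+\phi^{10}+\phi^{01}+\phi^{11}$, where the indices record whether the degrees in $z$ and $y$ are zero or positive. Terms of degree zero in $z$ are annihilated by $q_j$, and those of degree zero in $y$ by $q_k$. By Eq.~\eqref{eq:leak}, the squared norm of the part with positive degree in $z$ grows by at most $\beta$ per step, and the same holds for $y$. Hence
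\begin{equation}\label{eq:first}
\|\phi_m^{10}\|^2\leq m\beta,\qquad\|\phi_m^{01}\|^2\leq m\beta .
\end{equation}
Degrees never decrease, so
\begin{align}
\|\phi_{m+1}^{11}\|^2-\|\phi_m^{11}\|^2={}&\|q_jU_{m+1}\phi_m^{01}\|^2\nonumber\\
&+\|q_kU_{m+1}\phi_m^{10}\|^2\nonumber\\
&+\|q_jq_kU_{m+1}\phi_m^{00}\|^2\nonumber\\
\leq{}&2m\beta^2+O(\delta^4).
\end{align}
Summing over $m$ gives $\|\phi_M^{11}\|^2\leq(2J^2t)^2\delta^2+O(\delta^3)$.

Now set $z=e^{-iu_j\delta}$ and $y=e^{-iu_k\delta}$, and integrate over $|u_j|,|u_k|\leq\pi/\delta$. Parseval's identity gives
\begin{equation}\label{eq:parseval}
\int\|\phi_M^{11}(z,y)\|^2du_jdu_k\leq(4\pi J^2t)^2+O(\delta).
\end{equation}
The integrand involves
\begin{equation*}
\phi^{11}(z,y)=\phi(z,y)-\phi(0,y)-\phi(z,0)+\phi(0,0).
\end{equation*}
At fixed $u_j,u_k$ these four terms converge to the four terms of $\Xi^S_{jk}$. To see this, note that setting $z=0$ inserts $p_j$ after each step, and that compressing $H$ with $p_j$ deletes the hopping at $j$. Each step then agrees with the corresponding frozen evolution up to $O(\delta^2)$, or up to $O(\delta)$ for the finitely many steps with a kick. Fatou's lemma applied to Eq.~\eqref{eq:parseval} proves Eq.~\eqref{eq:two}. With the single variable $z$, the same argument gives the bound $(2\pi/\delta)M\beta=4\pi J^2t$, which is Eq.~\eqref{eq:one}.

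\subsection{Reduction to pairs}

Let $\|\cdot\|_\E^2$ be the squared norm averaged over the disorder and over any distribution of records that is independent of it. Each $u_j$ has density at most $1/(2W)$, so
\begin{equation}\label{eq:averaged}
\|\psi-\psi^{\{j\}}\|_\E^2\leq\theta,\qquad\|\Xi^S_{jk}\|_\E\leq\theta .
\end{equation}
Since $q_j\psi^{\{j\}}=0$, the first inequality gives $\ell_j=2\|q_j\psi\|_\E^2\leq2\theta$.

Set $\chi_+=q_j\psi^{\{j-1,j+2\}}$ and $\chi_-=q_j\psi^{\{j-2,j+1\}}$. Discarding the terms that $q_j$ annihilates, one checks that
\begin{align}\label{eq:decomp}
&q_j\psi-\chi_+-\chi_-\nonumber\\
&\quad=q_j\big(\Xi^{\emptyset}_{j-1,j+1}+\Xi^{\{j-1\}}_{j,j+2}+\Xi^{\{j+1\}}_{j-2,j}\big).
\end{align}
This also holds at the ends of the chain, where any $\Xi$ with a lower index outside the chain vanishes. The right side has $\|\cdot\|_\E\leq3\theta$.

In $\chi_+$ the pair $(j,j+1)$ is isolated and conserves its particle number, so $q_{j+1}\chi_+=\chi_+$. In contrast $q_{j+1}\chi_-=0$, so the two vectors are orthogonal. (For $j=N$ one has $\chi_+=0$.) With $\ell_j^{\pr}=2\|\chi_+\|_\E^2+2\|\chi_-\|_\E^2$, the triangle inequality gives
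\begin{equation}\label{eq:sitewise}
\big|\sqrt{\ell_j}-\sqrt{\ell_j^{\pr}}\big|\leq3\sqrt2\,\theta .
\end{equation}
Frozen neighbors act on the pair as static potentials. For Poisson records, $2\|\chi_+\|_\E^2$ therefore equals $\E\lambda(D_j,\nu_j,x)$ if the bond is active, and zero otherwise. The site average of $\ell_j^{\pr}$ is Eq.~\eqref{eq:pairloss}. The triangle inequality in $\mathbb R^N$ completes the proof of Result~\ref{res:pair}.

\section{Scaling form of the loss}\label{app:scaling}

\subsection{Estimates for one pair}

Put $\zeta=\nu+iD$ and $r=\nu/|\zeta|^2$. By Eq.~\eqref{eq:bloch}, $z^2+|\xi|^2$ does not increase. Hence $0\leq\lambda\leq2$ and $|\xi|^2\leq2\lambda$. Substituting $\xi=(z-\partial_x\xi)/\zeta$ into the equation for $z$ gives
\begin{equation}\label{eq:identity}
\lambda(x)=rx-r\int_0^x\lambda(y)\,dy-\mathrm{Re}\,\frac{\xi(x)}{\zeta}.
\end{equation}
The last term is at most $\sqrt{2\lambda}/|\zeta|\leq\lambda/2+|\zeta|^{-2}$ in modulus. Also $|\xi|\leq1/\nu$, because $|z|\leq1$. We obtain
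\begin{equation}\label{eq:lambdabounds}
\lambda\leq\frac{2(1+\nu x)}{\nu^2+D^2},\qquad\lambda\leq\frac x\nu .
\end{equation}
Inserting both bounds into Eq.~\eqref{eq:identity} gives
\begin{equation}\label{eq:rate}
|\lambda-rx|\leq rx\Big(\frac x\nu+\frac{2\sqrt{1+\nu x}}{\nu x}\Big).
\end{equation}

The Laplace transform of $\lambda$ follows from Eq.~\eqref{eq:bloch}:
\begin{equation}
\hat\lambda(s)=\frac{(s+\nu)/s^2}{D^2+(s+\nu)^2+(s+\nu)/s}.
\end{equation}
Its integral over $D$ is $\pi$ times Eq.~\eqref{eq:G}. Since $\lambda\geq0$ we may exchange the integrals, and
\begin{equation}\label{eq:Gint}
G_\nu(x)=\frac1\pi\int_{\mathbb R}\lambda(D,\nu,x)\,dD .
\end{equation}
As $\int r\,dD=\pi$, the bracket in Eq.~\eqref{eq:rate} also bounds $|G_\nu(x)/x-1|$. In particular $G_\nu(x)\to x$ as $\nu\to\infty$.

\subsection{Disorder average}

The detuning $D_j$ has density $\eps\varrho(D)$, where $\varrho(D)=\max(0,1-\eps|D-D_*|)$ and $|D_*|\leq v/2$.

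Suppose first that $\nu\leq\eps^{-1/2}$, so that $R(g)=1+o(1)$. Equation~\eqref{eq:lambdabounds} and $\lambda\leq2$ imply $\lambda\leq4(1+\nu x)/(1+D^2)$. Also
\begin{equation}\label{eq:flat}
\int_{\mathbb R}\frac{1-\varrho(D)}{1+D^2}\,dD=O(\eps\ln\eps^{-1}).
\end{equation}
Thus $\E\lambda/(\pi\eps)-G_\nu=O(\eps^{1/2-\alpha}\ln\eps^{-1})=o(1)$.

Suppose next that $\nu\geq\eps^{-1/2}$. The bracket in Eq.~\eqref{eq:rate} is then $o(1)$, so $\lambda=rx(1+o(1))$ and $G_\nu=x(1+o(1))$. Since $|\partial_D\ln r|\leq1/\nu$, setting $D_*=0$ changes $\E r$ by a factor $1+o(1)$. For $D_*=0$, direct integration gives $\E r=\pi\eps R(g)$.

In both cases $\ell^{\pr}$ has the form \eqref{eq:scaling}. Finally $\theta=\pi\eps x=o(\sqrt\eps)$, so Result~\ref{res:pair} gives $|\ell-\ell^{\pr}|=o(1)(\ell^{\pr}+\eps)$. This proves Eq.~\eqref{eq:scaling}.

\subsection{Monotonicity}

The right side of Eq.~\eqref{eq:G} is analytic at $s=\infty$, locally uniformly in $\nu$. Termwise inversion shows that $G_\nu(x)$ is entire in both variables, and that we may differentiate the transform in $\nu$. With $Q=s^2+\nu s+1$,
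\begin{equation}\label{eq:factor}
\partial_\nu\hat G_\nu=\frac{B(s)}{2\,sQ},\qquad B(s)=[s(s+\nu)Q]^{-1/2}.
\end{equation}

The factor $1/(sQ)$ is the transform of $1-y(x)$, where $y''+\nu y'+y=0$, $y(0)=1$ and $y'(0)=0$. The energy $y^2+y'^2$ does not increase, so $1-y\geq0$.

Let $s_\pm$ be the roots of $Q$. Then $-B'/B$ is the transform of
\begin{equation}
b(x)=\tfrac12\big(1+e^{-\nu x}+e^{s_+x}+e^{s_-x}\big).
\end{equation}
For $\nu\geq2$ the roots are real and $b>0$. For $\nu<2$ they have real part $-\nu/2$, so $b\geq\frac12(1-e^{-\nu x/2})^2\geq0$. Differentiating $B'=-\hat bB$ repeatedly shows that $(-1)^nB^{(n)}(s)\geq0$ for all $n$ and $s>0$. By Bernstein's theorem~\cite{feller}, a function with this property is the Laplace transform of a nonnegative measure.

Both factors in Eq.~\eqref{eq:factor} are analytic and vanish at $s=\infty$. Their inverse transforms are therefore nonzero entire functions, nonnegative for $x\geq0$, with isolated zeros. Their convolution is strictly positive for $x>0$. This proves $\partial_\nu G_\nu(x)>0$.

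\section{Sign of the enhancement}\label{app:threshold}

For $x\geq x_0$, the function $G_0(x)$ lies between two positive constants and $g_c(x)$ is bounded away from zero. The function $R$ is continuous, strictly decreasing and asymptotic to $2/(\pi g)$. Hence there is $c'>0$ with
\begin{align}
xR((1+\eta)g_c)&\leq(1-c')G_0(x),\label{eq:above}\\
xR((1-\eta)g_c)&\geq(1+c')G_0(x).\label{eq:below}
\end{align}
Part (i) of Result~\ref{res:threshold} follows from Eqs.~\eqref{eq:scaling} and \eqref{eq:above}, because $G_\nu\leq x$.

Now let $g\leq(1-\eta)g_c$. If $\nu\geq\eps^{-1/2}$, then $G_\nu=x(1+o(1))$ and Eq.~\eqref{eq:below} gives $\Delta\I<0$. If $\nu\leq\eps^{-1/2}$, then $R=1+o(1)$ and $G_\nu\geq G_0$. This proves (ii). On $[x_0,x_1]$ the difference $G_1-G_0$ has a positive minimum, which proves (iii) for $\nu\geq1$.

It remains to show that $\partial_\nu\ell>0$ for $0\leq\nu\leq1$ and $x_0\leq x\leq x_1$. We begin with one pair. Eliminating $\xi$ from Eq.~\eqref{eq:bloch} gives the convolution equation
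\begin{equation}
\lambda=h*1-h*\lambda,\qquad h(x)=\int_0^xe^{-\nu y}\cos(Dy)\,dy .
\end{equation}
For complex $|\nu|\leq2$ and $x\leq x_1$ the kernel $h$ is bounded, and two integrations by parts give $|h*1|\leq C/(1+D^2)$. Gr\"onwall's inequality gives a bound of the same form for $|\lambda|$. By Eq.~\eqref{eq:flat}, $\E\lambda/(\pi\eps)-G_\nu$ is analytic and $O(\eps\ln\eps^{-1})$ in this disk. Cauchy's estimate then yields
\begin{equation}\label{eq:dpair}
\partial_\nu\ell^{\pr}=2\pi\kappa\eps\,[\partial_\nu G_\nu+o(1)],\qquad0\leq\nu\leq1 .
\end{equation}

For the full chain, Duhamel's formula gives
\begin{equation}\label{eq:duhamel}
\partial_\nu\ell_j=\frac14\sum_k\int_0^x\big(\ell_j^{(k,y)}-\ell_j\big)\,dy ,
\end{equation}
where $\ell_j^{(k,y)}$ is the loss with one extra kick $Z_k$ at time $y/2J$. The same formula holds for $\ell_j^{\pr}$. Appendix~\ref{app:pair} allows the extra kick. With or without it, Eq.~\eqref{eq:sitewise} and $\ell_j\leq2\theta$ give
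\begin{equation}\label{eq:near}
|\ell_j-\ell_j^{\pr}|\leq12\theta^{3/2}+18\theta^2=O(\eps^{3/2}).
\end{equation}

For distant $k$ we use the standard Lieb-Robinson bound~\cite{lieb,nsy}. Consider a spin chain with one time-dependent term of norm at most $J$ on each block of four consecutive sites, and let $U$ be its propagator over a time at most $t$. Then
\begin{equation}
\|[Z_k,U^\dagger Z_jU]\|\leq Ce^{CJt-|j-k|}
\end{equation}
with an absolute constant $C$. Our chain has this form after a Jordan-Wigner transformation, in the interaction picture of the diagonal terms and the kicks. The commutator bounds $|\ell_j^{(k,y)}-\ell_j|$, while a kick with $|j-k|\geq2$ does not change $\ell_j^{\pr}$.

In Eq.~\eqref{eq:duhamel}, use Eq.~\eqref{eq:near} for $|j-k|\leq2\ln\eps^{-1}$ and the Lieb-Robinson bound for the other terms. This gives
\begin{equation}
\partial_\nu(\ell-\ell^{\pr})=O(\eps^{3/2}\ln\eps^{-1}).
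\end{equation}
The derivative $\partial_\nu G_\nu$ has a positive minimum on $[0,1]\times[x_0,x_1]$. Equation~\eqref{eq:dpair} therefore gives $\partial_\nu\ell>0$ for small $\eps$, which completes (iii).

\section{Bound for selective measurements}\label{app:selective}

The rates now depend on the disorder, so Eq.~\eqref{eq:averaged} must be modified. Generate kicks at rate $\gamma_*/4$ on all sites, independently of the disorder, and discard those on unmeasured sites. Fix the generated record and all potentials except $u_j$ and $u_k$. As these two vary, at most four bonds can change their resonance status, so at most 16 different records occur. We bound $\|\Xi^S_{jk}\|^2$ by its sum over these records and apply Eq.~\eqref{eq:two} to each. This gives $\|\Xi^S_{jk}\|_\E\leq4\theta$. Equation~\eqref{eq:decomp} holds for every sample and record, so
\begin{equation}\label{eq:adaptive}
\sqrt{\ell_{\rm sel}}\leq\sqrt{\ell^{\pr}}+12\sqrt2\,\pi\eps X .
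\end{equation}

Given the potential at one end of a bond, the bond is resonant with probability at most $6K\eps$. Together with $\gamma_*t_0=K^2X^2$, this proves the last sentence of Result~\ref{res:selective}.

A resonant bond has $\nu_j=K^2X$, so $\lambda\leq K^{-2}$ by Eq.~\eqref{eq:lambdabounds}. This case contributes at most $6\eps/K$ to $\E\lambda$.

A nonresonant bond has $|D_j|>K$ and $\lambda\leq2(1+\nu_jx)/D_j^2$. The density of $D_j$ is at most $\eps$, so the term $2/D_j^2$ contributes at most $4\eps/K$. The factor $\nu_jx\leq K^2X^2$ vanishes unless an adjacent bond is resonant. Given $w_j$ and $w_{j+1}$, that has probability at most $12K\eps$. Altogether
\begin{equation}
\E\lambda\leq10\eps/K+48K^2X^2\eps^2 ,
\end{equation}
so $\ell^{\pr}\leq20\kappa\eps/K+96K^2X^2\eps^2$. Since $\sqrt{96}+12\sqrt2\pi<64$, Eq.~\eqref{eq:adaptive} gives Eq.~\eqref{eq:selective}.

\section{Bounds at arbitrary times}\label{app:long}

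On Hermitian operators use the inner product $\langle O,O'\rangle=2^{-N}\mathrm{Tr}\,OO'$ and its norm. The Heisenberg generator is $A-\Gamma$, where $A=i[H,\cdot\,]$ is antisymmetric and $\Gamma=\frac\gamma2\sum_j[n_j,[n_j,\cdot\,]]$ is nonnegative. Averaged over initial occupations, the imbalance is $N^{-1}\sum_j\E\langle Z_j,e^{t(A-\Gamma)}Z_j\rangle$. Set $s=1/T$ and write $\bar\ell_\gamma$ for the averaged loss.

The operator $Y_j=AZ_j$ is a sum of mutually orthogonal currents, one for each bond at $j$, each of squared norm $2J^2$. Thus
\begin{equation}
\mu_2\equiv\frac1N\sum_j\|Y_j\|^2=4J^2\,\frac{N-1}N .
\end{equation}
Also $\Gamma Z_j=0$ and $\Gamma Y_j=\gamma Y_j$.

For the measured chain we use a resolvent estimate of a type standard for Markov processes~\cite{kipnis}. The averaged loss at site $j$ is $\langle Z_j,f\rangle$, where $f=Z_j-s(s+\Gamma-A)^{-1}Z_j$ solves $(s+\Gamma-A)f=-Y_j$. Pairing this equation with $Z_j$ and with $f$ gives
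\begin{equation}
s\langle Z_j,f\rangle=-\langle Y_j,f\rangle=\langle f,(s+\Gamma)f\rangle .
\end{equation}
By the Cauchy-Schwarz inequality, this quantity is at most $\langle Y_j,(s+\Gamma)^{-1}Y_j\rangle$. Therefore
\begin{equation}\label{eq:open}
\bar\ell_\gamma\leq\frac{\mu_2}{s^2+s\gamma}\leq\frac{\mu_2T}{\gamma}.
\end{equation}

For the closed chain, let $\mu$ be the spectral measure of $[H,\cdot\,]$ in the vector $Z_j$, averaged over sites and disorder. Its second moment is $\mu_2$, and
\begin{equation}\label{eq:closed}
\bar\ell_0=\int\frac{\omega^2}{s^2+\omega^2}\,d\mu(\omega)
\end{equation}
is nondecreasing in $T$.

By Eq.~\eqref{eq:G}, the time average of $G_0$ is $[1+(2JT)^{-2}]^{-1/2}$. Choose $T=\tau_0/J$ so that this exceeds $1-\eta/2$. Choose a compact interval of positive $x$ that carries all but $\eta/4$ of that average. Apply Eq.~\eqref{eq:scaling} on this interval and use $\ell_0\geq0$ outside it. The mean of $\kappa$ is $(N-1)/2N\geq1/4$, so for small $\eps$
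\begin{equation}
\bar\ell_0\geq(1-\eta)\,\pi\eps\,\frac{N-1}{N}.
\end{equation}
Monotonicity extends this to all larger $T$. Subtracting Eq.~\eqref{eq:open} proves Result~\ref{res:long}(i).

For part (ii) we bound the fourth moment $\mu_4=N^{-1}\sum_j\E\|AY_j\|^2$. Commuting with the diagonal part of $H$ multiplies each hop in $Y_j$ by its detuning, whose mean square is at most $\frac23W^2+\frac12V^2$. Commuting with the hopping produces on-site and second-neighbor bilinears, which are orthogonal to those terms. Their norm is at most $4J\|Y_j\|$, because the single-particle bandwidth is at most $4J$ and the norm of a traceless bilinear is half the Hilbert-Schmidt norm of its matrix. Hence
\begin{equation}
\mu_4/\mu_2\leq\Omega^2\equiv\tfrac23W^2+\tfrac12V^2+16J^2 .
\end{equation}
The Cauchy-Schwarz inequality in Eq.~\eqref{eq:closed} gives $\mu_2^2\leq\bar\ell_0\,(s^2\mu_2+\mu_4)$. Combining this with Eq.~\eqref{eq:open},
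\begin{equation}
\overline{\Delta\I}\geq\mu_2\Big(\frac1{s^2+\Omega^2}-\frac1{s^2+s\gamma}\Big).
\end{equation}
The bracket is positive under Eq.~\eqref{eq:anyW}, and $\mu_2\geq2J^2$ for every $N\geq2$.

\end{document}
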